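# A short proof of Jones' interpolation theorem for noncommutative martingale Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina proved that the couple $(\mathsf h_p^c,\mathsf h_\infty^c)$ of noncommutative conditioned Hardy spaces is $K$-closed in the ambient couple $(L_p,L_\infty)$ for every $0<p<\infty$. We give a direct proof that treats all $p$ at once. It uses one sequence of Cuculescu projections and the Schur complement formula for determinants. It needs no interpolation theorem, duality argument or martingale inequality. The constant is explicit, and equals $3$ for $p\ge1$.

## 1. Introduction

### 1.1. The theorem

Let $\mathcal M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. Let $(\mathcal M_n)_{n\ge1}$ be a filtration of von Neumann subalgebras on which $\tau$ is semifinite, with trace-preserving conditional expectations $\mathcal E_n$. Put $\mathcal M_0=\mathcal M_1$ and $\mathcal E_0=\mathcal E_1$. For a martingale $x=(x_n)_{n\ge1}$ in $L_2(\mathcal M)+\mathcal M$, put $dx_k=x_k-x_{k-1}$, with $x_0=0$, and
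$$
s_c(x)=\Big(\sum_{k\ge1}\mathcal E_{k-1}|dx_k|^2\Big)^{1/2},\qquad \|x\|_{\mathsf h_p^c}=\|s_c(x)\|_p .
$$

The space $\mathsf h_\infty^c$ consists of the martingales for which $s_c(x)$ is bounded (see Remark 2 for variants). Let $\mathfrak F\subset\mathsf h_\infty^c$ be the space of finite martingales whose final value lies in $f\mathcal Mf$ for some projection $f\in\mathcal M_1$ of finite trace. For $0<p<\infty$, the space $\mathsf h_p^c$ is the completion of $\mathfrak F$.

These spaces form a compatible couple through Junge's embedding [Ju], denoted $U\mathcal D_c$ in [R1, §2.3]. This is a linear map
$$
J:\mathsf h_\infty^c\to\mathcal N=\mathcal M\,\overline\otimes\,\mathcal B(\ell_2(\mathbb N^2))
\quad\text{with}\quad |Jx|=s_c(x)\otimes\pi, \tag{1}
$$
where $\pi$ is a fixed rank-one projection. One identifies $\mathsf h_\infty^c$ with its image, and $\mathsf h_p^c$ with the closure of $J\mathfrak F$ in $L_p(\mathcal N)$. We use nothing about $J$ beyond linearity and (1).

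Recall that
$$
K(x,t;A_0,A_1)=\inf\{\|y\|_{A_0}+t\|z\|_{A_1}:x=y+z\}.
$$
The following is [R1, Theorem 3.1], with an explicit constant.

**Theorem A.** *Let $0<p<\infty$ and $c_p=\max(1,2^{1/p-1})$. For all $x\in\mathsf h_p^c+\mathsf h_\infty^c$ and $t>0$,*
$$
K(x,t;\mathsf h_p^c,\mathsf h_\infty^c)\le c_p(2c_p+1)\,K(x,t;L_p(\mathcal N),\mathcal N).
$$
*Thus $(\mathsf h_p^c,\mathsf h_\infty^c)$ is $K$-closed in $(L_p(\mathcal N),\mathcal N)$, with constant $3$ when $p\ge1$.*

### 1.2. Previous proofs

The proof in [R1] first treats $p=2$, with constant $\sqrt{10}+4+2\sqrt2$. It uses submajorization estimates and two successive Cuculescu constructions, modelled on [CRX, PR]. As pointed out in [R1], that argument does not work for $p<2$. The other exponents are reached by combining the case $p=2$ with:

- the interpolation theorem for finite exponents from [R0];
- the $K$-closedness results of [R0] on short intervals of exponents;
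- the complementation of $\mathsf h_p^c$ in $L_p(\mathcal N)$ for $1<p<\infty$;
- Holmstedt's formulas, Wolff's theorem, and an inductive use of the Kislyakov–Xu gluing theorem [KX].

The sequel [R2] adapts the strategy for $p=2$ to Hardy spaces defined by the ordinary square function.

Moyart [Mo] later found another route to $K$-closedness for adapted sequences and martingale Hardy spaces, in the range $1\le p\le\infty$. It combines the noncommutative Gundy decomposition, Pisier's duality lemma and the Kislyakov–Xu theorem. It also covers spaces not considered here. To my knowledge, the proof in [R1] is the only earlier one that covers the full range $0<p<\infty$.

### 1.3. What is new

Write $\mu_u(a)$, $u>0$, for the generalized singular values of an operator $a$. For bounded $a$ and $t>0$, define their geometric mean
$$
G_t(a)=\exp\Big(\frac1t\int_0^t\log\mu_u(a)\,du\Big),
$$
with $\exp(-\infty)=0$. Since $\mu(a)$ is nonincreasing, so is $t\mapsto G_t(a)$. Monotonicity and Jensen's inequality give
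$$
\mu_t(a)\le G_t(a)\le\Big(\frac1t\int_0^t\mu_u(a)^p\,du\Big)^{1/p}\qquad(0<p<\infty). \tag{2}
$$

We deduce Theorem A from a new decomposition in which $p$ does not appear.

**Theorem B.** *Let $x\in\mathsf h_\infty^c$, $t>0$ and $\lambda>G_t(s_c(x))$. Then $x=y+z$, where $y,z\in\mathsf h_\infty^c$ satisfy*
$$
s_c(z)\le\lambda,\qquad \mu(s_c(y))\le\big(\mu(s_c(x))+\lambda\big)\chi_{(0,t)} .
$$

The proof rests on two observations.

1. The trace of the projection removed by Cuculescu's construction can be estimated with a determinant. This produces a geometric mean, which by (2) handles every $p>0$. It replaces all the interpolation results listed above.
2. A large jump of the conditioned square function can be cut into small equal pieces, and the resulting projections averaged. This replaces the second Cuculescu construction.

The projections themselves come from [Cu], and the telescoping identity in (4) below is the one used in [CRX, R1]. For matrices, Lemma 1 follows from Weyl's product inequality applied to a Cholesky factor. Its use here was suggested by the counting of directions in online principal component analysis; see [KL] and the volume argument in [BLVZ].

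### 1.4. Standard facts

We use the following elementary properties of $\mu$ from [FK].

- One has $\mu(a)=\mu(|a|)$, $\mu(|a|^2)=\mu(a)^2$ and $\mu(a+b)\le\mu(a)+\|b\|_\infty$.
- If $0\le a\le b$, then $\mu(a)\le\mu(b)$.
- If $q$ is a projection, then $\mu(q)=\chi_{(0,\tau(q))}$ and $\mu(qaq)\le\mu(a)\chi_{(0,\tau(q))}$.
- The function $\mu(a)$ has the same distribution as $|a|$ when $\tau$ is finite.
- One has $\|a\|_p=\|\mu(a)\|_p$, and $\|\cdot\|_p^{\min(p,1)}$ is subadditive.

We also use the Fuglede–Kadison determinant ([FuK]; [Di, Part I, Ch. 6, §11]). In a von Neumann algebra with a finite normal faithful trace, the function $\det a=\exp\tau(\log|a|)$ satisfies $\det(ab)=\det a\,\det b$ for invertible $a,b$.

## 2. A determinant lemma

**Lemma 1.** *Let $e_1,\dots,e_n\in\mathcal M$ be mutually orthogonal projections of finite trace, not all zero. Put $r_k=e_k+\dots+e_n$ and $m=\tau(r_1)$. If $S\in\mathcal M_+$ and $\ell>0$ satisfy*
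$$
r_kSr_k\ge\ell e_k\qquad(1\le k\le n),
$$
*then $G_m(S)\ge\ell$.*

*Proof.* Discard the $e_k$ that are zero, and put $A_k=r_kSr_k$. We show by downward induction that $A_k$ is invertible in $r_k\mathcal Mr_k$ and that, in this algebra,
$$
\det A_k\ge\ell^{\tau(r_k)}.
$$
For $k=n$ this follows from $A_n\ge\ell r_n$.

For $k<n$, use block matrices with respect to $r_k=e_k+r_{k+1}$, and write
$$
A_k=\begin{pmatrix}a&b^*\\ b&A_{k+1}\end{pmatrix},\qquad
v=\begin{pmatrix}1&0\\-A_{k+1}^{-1}b&1\end{pmatrix}.
$$
Then
$$
v^*A_kv=\begin{pmatrix}c&0\\0&A_{k+1}\end{pmatrix},\qquad c=a-b^*A_{k+1}^{-1}b .
$$
Since $e_kv=e_k$, the hypothesis gives $v^*A_kv\ge\ell v^*e_kv=\ell e_k$. Hence $c\ge\ell e_k$, and $A_k$ is invertible.

The element $v$ is conjugate to its inverse by $\operatorname{diag}(1,-1)$, and the same holds for $v^*$. So $\det v=\det v^*=1$, and
$$
\det A_k=\det c\cdot\det A_{k+1}\ge\ell^{\tau(e_k)}\ell^{\tau(r_{k+1})}=\ell^{\tau(r_k)}.
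$$
This completes the induction. For $k=1$ we obtain
$$
m\log\ell\le\tau(\log A_1)=\int_0^m\log\mu_u(A_1)\,du\le\int_0^m\log\mu_u(S)\,du .\qquad\square
$$

## 3. Stopping a sum of positive operators

**Proposition 2.** *Let $D_1,D_2,\ldots\in\mathcal M_+$ have bounded sum $S=\sum_kD_k$. Let $t>0$ and $L>G_t(S)$. Then there are a projection $e\in\mathcal M$ with $\tau(e)\le t$ and operators $0\le a_k\le1$ such that:*

1. *$a_k$ belongs to the von Neumann algebra generated by $1,D_1,\dots,D_k$;*
2. *$1-a_k=e(1-a_k)e$;*
3. *$\sum_ka_kD_ka_k\le L$.*

*Proof.* Fix $\ell$ with $G_t(S)<\ell<L$. In Steps 1 and 2 we assume that $\|D_k\|_\infty\le L-\ell$ for all $k$. Step 3 removes this assumption.

**Step 1: the construction.** Put $S_k=D_1+\dots+D_k$, $q_0=1$ and $R_0=0$. Define recursively
$$
T_k=q_{k-1}S_kq_{k-1},\qquad e_k=\chi_{(\ell,\infty)}(T_k),\qquad q_k=q_{k-1}-e_k,\qquad R_k=q_kS_kq_k .
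$$
Since $e_k\le q_{k-1}$, the $q_k$ are decreasing projections and the $e_k$ are mutually orthogonal. By the spectral theorem,
$$
T_k=T_ke_k+R_k,\qquad R_k\le\ell q_k,\qquad T_k\ge\ell e_k . \tag{3}
$$

Take $a_k=q_{k-1}$ and $e=\sum_ke_k$. Properties 1 and 2 are clear. We have
$$
T_k=R_{k-1}+q_{k-1}D_kq_{k-1}\le\ell+(L-\ell)=L.
$$
Together with (3), this gives
$$
\sum_{k=1}^nq_{k-1}D_kq_{k-1}=\sum_{k=1}^n(T_k-R_{k-1})=\sum_{k=1}^nT_ke_k+R_n\le L\sum_{k=1}^ne_k+\ell q_n\le L . \tag{4}
$$
This proves property 3.

**Step 2: the trace of $e$.** By (3) and $S_k\le S$,
$$
q_{k-1}Sq_{k-1}\ge\ell e_k . \tag{5}
$$
Hence $\ell\mu_t(e_k)\le\mu_t(S)\le G_t(S)<\ell$, so each $e_k$ has finite trace.

Suppose that $m=\tau(e_1+\dots+e_n)>t$ for some $n$. Since $r_k=e_k+\dots+e_n\le q_{k-1}$, compressing (5) by $r_k$ gives $r_kSr_k\ge\ell e_k$. Lemma 1 then yields
$$
\ell\le G_m(S)\le G_t(S)<\ell,
$$
a contradiction. Therefore $\tau(e)\le t$.

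**Step 3: arbitrary increments.** Choose integers $N_k\ge1$ with $\|D_k\|_\infty/N_k\le L-\ell$. Replace each $D_k$ by $N_k$ consecutive copies of $D_k/N_k$. The new sequence has the same sum $S$, so Steps 1 and 2 apply to it.

We obtain a projection $e$ with $\tau(e)\le t$, and an operator $a_{k,j}$ for the $j$-th copy of $D_k/N_k$. Put
$$
a_k=\frac1{N_k}\sum_{j=1}^{N_k}a_{k,j}.
$$
Then $0\le a_k\le1$, and properties 1 and 2 pass to these averages. Moreover,
$$
\frac1{N_k}\sum_ja_{k,j}D_ka_{k,j}-a_kD_ka_k=\frac1{N_k}\sum_j(a_{k,j}-a_k)D_k(a_{k,j}-a_k)\ge0 .
$$
Summing over $k$ gives
$$
\sum_ka_kD_ka_k\le\sum_{k,j}a_{k,j}\frac{D_k}{N_k}a_{k,j}\le L.\qquad\square
$$

## 4. Proofs of the theorems

*Proof of Theorem B.* Apply Proposition 2 with
$$
D_k=\mathcal E_{k-1}|dx_k|^2,\qquad S=s_c(x)^2,\qquad L=\lambda^2 .
$$
This is allowed because $G_t(S)=G_t(s_c(x))^2<\lambda^2$. Property 1 gives $a_k\in\mathcal M_{k-1}$. Hence
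$$
dz_k=dx_k\,a_k,\qquad dy_k=dx_k(1-a_k)
$$
are martingale difference sequences, and $x=y+z$.

By property 3, $s_c(z)^2=\sum_ka_kD_ka_k\le\lambda^2$. Thus $z$ and $y=x-z$ belong to $\mathsf h_\infty^c$, and (1) gives
$$
\mu(s_c(y))=\mu(Jx-Jz)\le\mu(s_c(x))+\lambda .
$$
By property 2, the operator $s_c(y)^2=\sum_k(1-a_k)D_k(1-a_k)$ lies in $e\mathcal Me$. So $\mu_u(s_c(y))=0$ for $u\ge t$. $\square$

Since $\mathsf h_p^c$ is defined as a completion, we must check that it contains this $y$. That is a routine approximation.

**Lemma 3.** *If $y\in\mathsf h_\infty^c$ and the support of $s_c(y)$ has finite trace, then $y\in\mathsf h_p^c$ for all $0<p<\infty$.*

*Proof.* For operators with uniformly bounded norms and supports of uniformly bounded trace, convergence to $0$ in $L_2$ implies convergence to $0$ in $L_p$. This follows from Hölder's inequality applied to $\mu$.

We have $\sum_k\|dy_k\|_2^2=\tau(s_c(y)^2)<\infty$, so this observation applies to the conditioned square functions of the tails of $y$. It therefore suffices to treat a martingale $y$ with a single nonzero difference $d=dy_k\in L_2(\mathcal M_k)$. Put $D=\mathcal E_{k-1}|d|^2=s_c(y)^2$.

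For $j\ge1$ and a projection $f\in\mathcal M_1$ of finite trace, let $b=f\,d\,\chi_{[0,j]}(|d|)\,f$. Then $|b|^2\le f|d|^2f$, and $b\to d$ in $L_2$ as $j\to\infty$ and $f\uparrow1$. Let $y'\in\mathfrak F$ have the single difference $dy'_k=b-\mathcal E_{k-1}b$, or $dy'_1=b$ if $k=1$. Then
$$
s_c(y-y')^2\le\mathcal E_{k-1}|d-b|^2\le2D+2fDf .
$$
The first inequality shows that $s_c(y-y')\to0$ in $L_2$. The last operator has norm at most $4\|D\|_\infty$ and support of trace at most $2\tau(\operatorname{supp}D)$. Hence $\|Jy-Jy'\|_p=\|s_c(y-y')\|_p\to0$. $\square$

*Proof of Theorem A.* First let $x\in\mathsf h_\infty^c$, and put
$$
H=\Big(\int_0^{t^p}\mu_u(s_c(x))^p\,du\Big)^{1/p}.
$$
Recall that $c_p$ is the constant in the quasi-triangle inequality of $L_p(0,\infty)$. If $Jx=A+B$ with $A\in L_p(\mathcal N)$ and $B\in\mathcal N$, then $\mu(s_c(x))\le\mu(A)+\|B\|_\infty$. So $H\le c_p(\|A\|_p+t\|B\|_\infty)$, and therefore
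$$
H\le c_p\,K(x,t;L_p(\mathcal N),\mathcal N). \tag{6}
$$

By (2), $G_{t^p}(s_c(x))\le H/t$. Apply Theorem B with $t^p$ in place of $t$ and any $\lambda>H/t$. By Lemma 3, $y\in\mathsf h_p^c$, and
$$
\|y\|_{\mathsf h_p^c}+t\|z\|_{\mathsf h_\infty^c}\le c_p(H+t\lambda)+t\lambda .
$$
Letting $\lambda\downarrow H/t$ gives $K(x,t;\mathsf h_p^c,\mathsf h_\infty^c)\le(2c_p+1)H$. With (6), this proves the theorem for $x\in\mathsf h_\infty^c$.

Now let $x\in\mathsf h_p^c+\mathsf h_\infty^c$. Since $\mathfrak F$ is dense in $\mathsf h_p^c$, there are $w_i\to0$ in $\mathsf h_p^c$ with $x-w_i\in\mathsf h_\infty^c$. For every $\delta>0$, subadditivity of $\|\cdot\|_p^{\min(p,1)}$ gives a constant $C_{p,\delta}$ such that
$$
\|a\pm w_i\|_p\le(1+\delta)\|a\|_p+C_{p,\delta}\|w_i\|_p\qquad(a\in L_p(\mathcal N)).
$$
So both $K$-functionals of $x-w_i$ converge to those of $x$, and the inequality passes to the limit. $\square$

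## 5. Remarks

These remarks are not used in the proof.

**Remark 1 (the threshold in Proposition 2 is sharp).** Let $\mathcal M=M_d(\mathbb C)$ with its usual trace and basis $\xi_1,\dots,\xi_d$. Let $P_k$ be the projection onto the first $k$ coordinates. Take a lower triangular matrix $X$ with unit diagonal, and put $D_k=X^*(P_k-P_{k-1})X$. Then $S=X^*X$ has determinant $1$.

Suppose that properties 1–3 hold with $L<1$. We show by induction that $P_k\le e$, so that $\tau(e)=d$. Assume that $P_{k-1}\le e$ but $P_k\not\le e$. By property 1, $a_k$ commutes with $P_k$. Hence
$$
(1-a_k)\xi_k\in\operatorname{ran}e\cap\operatorname{ran}P_k=\operatorname{ran}P_{k-1}.
$$
This vector is orthogonal to $\xi_k$, so positivity of $1-a_k$ forces $a_k\xi_k=\xi_k$. Then $\langle a_kD_ka_k\xi_k,\xi_k\rangle=1>L$, a contradiction.

Since $G_t(S)\to1$ as $t\uparrow d$, the threshold $G_t(S)$ cannot be replaced by $cG_t(S)$ with $c<1$.

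Nor can it be replaced by $C\mu_{ct}(S)$ for any constants $c,C>0$, although $\mu_t(S)$ suffices in the commutative case. To see this, take $X=(1-\rho V)^{-1}$, where $V$ is the lower shift and $\rho>1$. Then $\mu_u(S)\le(\rho-1)^{-2}$ for $u\ge1$. Choose $t=d-1\ge1/c$ and let $\rho\to\infty$.

**Remark 2 (conventions for $\mathsf h_\infty^c$).** The definition in [R1, §2.3] is worded in terms of bounded martingales. The proof of [R1, Proposition 3.2], however, establishes membership in $\mathsf h_\infty^c$ by bounding $s_c$ alone, with no bound on $\sup_n\|x_n\|_\infty$. We have followed that usage.

Our proof is unchanged if each $x_n$ is required to lie in $\mathcal M$, because the decomposition only multiplies differences by contractions. Theorem A also passes to the completion of $\mathsf h_\infty^c$, because both $K$-functionals are continuous for the norm of $\mathsf h_\infty^c$.
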